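\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Pr}[1]{\mathbb{P}(#1)}
\newcommand{\Ex}[1]{\mathbb{E}[#1]}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mF}{\mathsf{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the equivalence of rooted and unrooted nonisomorphic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stufler proved that forgetting the root of a uniform random P\'olya tree yields an almost uniform unlabelled tree. We give a short elementary proof of this theorem, including its error bound, and obtain Otter's formula for the number of unlabelled trees along the way. The proof rests on one inequality for the number of vertex orbits of rooted trees, which follows by induction from $1+y\le e^y$.
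\end{abstract}

\section{Introduction}

A \emph{tree} is a finite graph in which any two vertices are joined by exactly one path. Isomorphism classes of trees are called \emph{free trees}, and isomorphism classes of rooted trees are called \emph{P\'olya trees}. We write $f_n$ and $a_n$ for the numbers of free trees and P\'olya trees with $n$ vertices.

A P\'olya tree consists of a root and a multiset of P\'olya trees, its \emph{branches}. For the series $A(z)=\sum_{n\ge1}a_nz^n$ this gives the equation of Cayley~\cite{Cayley} and P\'olya~\cite{Polya},
\begin{equation}\label{eq:polya}
A(z)=z\prod_{n\ge1}(1-z^n)^{-a_n}=z\exp\Big(\sum_{i\ge1}A(z^i)/i\Big).
\end{equation}
Let $\rho$ be the radius of convergence of $A$, and put $\mu=1+\sum_{i\ge2}\rho^iA'(\rho^i)$. It is classical~\cite{Polya,Otter}, see also~\cite[Sec.~5.6]{Finch}, that
\begin{equation}\label{eq:rooted}
0<\rho<1,\qquad A(\rho)=1,\qquad a_n\sim c_An^{-3/2}\rho^{-n}\quad\text{with}\quad c_A=\sqrt{\mu/(2\pi)}.
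\end{equation}
Numerically, $\rho\approx0.3383$ and $c_A\approx0.4399$. These facts about rooted trees are our only enumerative input, and the Appendix contains a short proof of them. Their counterpart for free trees is the following.

\begin{theorem}[Otter~\cite{Otter}]\label{te:otter}
As $n\to\infty$,
\[
f_n\sim 2\pi c_A^3\,n^{-5/2}\rho^{-n}.
\]
\end{theorem}

Otter deduced this from his dissymmetry equation, which expresses the generating series of free trees in terms of $A$. Stufler~\cite{Stufler} gave a probabilistic proof. Strengthening his earlier approximation theorem~\cite{StuflerCRT}, he also showed that the two kinds of trees are asymptotically equivalent as random objects. Let $\mF_n$ and $\mA_n$ be uniform among the free trees and the P\'olya trees with $n$ vertices, and let $F(\mA_n)$ be the free tree underlying $\mA_n$. We write $d_{\mathrm{TV}}(X,Y)=\sup_\cE|\Pr{X\in\cE}-\Pr{Y\in\cE}|$ for the total variation distance.

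\begin{theorem}[Stufler~\cite{Stufler}]\label{te:main}
Given $1/2<\alpha<1$, there are $c,C>0$ such that
\[
|\Pr{F(\mA_n)\in\cE}-\Pr{\mF_n\in\cE}|\le\exp(-cn^{2\alpha-1})+Cn^{\alpha-1}\,\Pr{F(\mA_n)\in\cE}
\]
for every $n\ge1$ and every set $\cE$ of free trees. In particular, $d_{\mathrm{TV}}(F(\mA_n),\mF_n)\to0$.
\end{theorem}

The proof of the two theorems in~\cite{Stufler} works with pairs consisting of a labelled tree and an automorphism. These are decomposed along the subtree of fixed points by cycle index methods, as was done for rooted trees in~\cite{PS}, and pairs without fixed points are treated separately. The argument then uses local asymptotics for sums with a heavy-tailed number of terms, a deviation inequality, and second order asymptotics that give $a_n/f_n=n/\mu+O(1)$.

The other closely related work is that of Li, Li and Shi~\cite{LLS}, who study the number of vertex orbits of a free tree, that is, the number of its rooted versions. They obtain a law of large numbers for it and use this to transfer central limit theorems from $\mA_n$ to $\mF_n$. Such a law implies the qualitative part of Theorem~\ref{te:main}, but not the error bound. Their argument uses bivariate singularity analysis, a separate counting lemma on fixed vertices, and Theorem~\ref{te:otter}.

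We count orbits as in~\cite{LLS}. Our contribution is Lemma~\ref{le:key}, an explicit inequality that bounds the number of trees with a given size and a given number of orbits, and whose proof is an induction of a few lines. Both theorems follow from it, with no labelled structures, cycle indices, local limit theorems, singularity analysis or second order asymptotics. The series $h$ below is a constant multiple of the series $H$ in~\cite{Stufler}. The choice of parameter in Lemma~\ref{le:taylor} is the usual one in Chernoff bounds, and the final split into typical and atypical trees follows~\cite{LLS,Stufler}.

\section{Proof of main theorems}

For a P\'olya tree $\tau$, let $|\tau|$ be its number of vertices, and let $s(\tau)$ be the number of orbits of its vertices under root-preserving automorphisms. Every such automorphism permutes the branches, and every isomorphism from a branch to itself or to another branch extends to such an automorphism. Hence
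\begin{equation}\label{eq:orbits}
s(\tau)=1+\sum_\beta s(\beta),
\end{equation}
where $\beta$ runs over the \emph{distinct} P\'olya trees that occur as branches of $\tau$.

Define
\begin{equation}\label{eq:h}
h(z)=z\exp\Big(1+\sum_{i\ge2}A(z^i)/i\Big)=ez\prod_\beta\frac{\exp(-z^{|\beta|})}{1-z^{|\beta|}},
\end{equation}
where the product is over all P\'olya trees. The two expressions agree because $\log(e^{-y}/(1-y))=\sum_{i\ge2}y^i/i$. The series $h$ has nonnegative coefficients. It converges for $0<z<\sqrt\rho$, since there $A(z^i)\le z^{i-2}A(z^2)$ for $i\ge2$. In this range every factor of the product is at least $1$. Equation~\eqref{eq:polya} says that $h=Ae^{1-A}$, so $h(\rho)=1$.

\begin{lemma}\label{le:key}
For $0<z<\sqrt\rho$ we have, summing over all P\'olya trees,
\[
\sum_\tau z^{|\tau|}h(z)^{-s(\tau)}\le1.
\]
\end{lemma}

\begin{proof}
Put $w(\tau)=z^{|\tau|}h(z)^{-s(\tau)}$ and $W_m=\sum_{|\tau|\le m}w(\tau)$. By~\eqref{eq:orbits}, the root contributes a factor $z/h(z)$ to $w(\tau)$, the first copy of a branch $\beta$ contributes $w(\beta)$, and each further copy contributes $z^{|\beta|}$. Summing over the possible numbers of copies of $\beta$ and using $1+y\le e^y$ gives
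\[
1+\frac{w(\beta)}{1-z^{|\beta|}}=\frac{1+w(\beta)-z^{|\beta|}}{1-z^{|\beta|}}\le e^{w(\beta)}\,\frac{\exp(-z^{|\beta|})}{1-z^{|\beta|}}.
\]
If $|\tau|\le m+1$, then all branches of $\tau$ have at most $m$ vertices. So by~\eqref{eq:h},
\[
W_{m+1}\le\frac{z}{h(z)}\prod_{|\beta|\le m}\Big(1+\frac{w(\beta)}{1-z^{|\beta|}}\Big)\le e^{W_m-1}.
\]
Since $W_0=0$, induction gives $W_m\le1$ for all $m$.
\end{proof}

We will apply this with the following choice of $z$.

\begin{lemma}\label{le:taylor}
There are $\gamma>0$ and a compact interval $I\subset(0,\sqrt\rho)$ such that, for all integers $1\le k\le n$, some $z\in I$ satisfies
\[
z^{-n}h(z)^k\le\rho^{-n}\exp\big(-\gamma(k-n/\mu)^2/n\big).
\]
\end{lemma}

\begin{proof}
Take $I=[\rho e^{-\delta},\rho e^{\delta}]$, with $\delta>0$ so small that $\rho e^\delta<\sqrt\rho$. The function $\psi(t)=\log h(\rho e^t)$ is smooth on $[-\delta,\delta]$, with $\psi(0)=0$ and $\psi'(0)=\mu\ge1$. By Taylor's theorem there is $K\ge\mu/(2\delta)$ such that $\psi(t)\le\mu t+Kt^2$ for $|t|\le\delta$. Let $t=(n-\mu k)/(2Kn)$. Then $|t|\le\mu/(2K)\le\delta$, and
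\[
k\psi(t)-nt\le Knt^2-(n-\mu k)t=-\frac{(n-\mu k)^2}{4Kn}.
\]
The claim follows with $z=\rho e^t$ and $\gamma=\mu^2/(4K)$.
\end{proof}

For a free tree $T$, let $r(T)$ be the number of orbits of its vertices under all automorphisms. This is the number of P\'olya trees with underlying free tree $T$. Thus
\begin{equation}\label{eq:mean}
a_n/f_n=\Ex{r(\mF_n)}\in[1,n].
\end{equation}
Let $f_{n,k}$ count the free trees $T$ with $n$ vertices and $r(T)=k$. The centre of such a tree, that is, the common middle of its longest paths, is a vertex or an edge~\cite{Jordan}, and every automorphism preserves it. If it is a vertex, rooting $T$ there gives a P\'olya tree $\tau$ with $(|\tau|,s(\tau))=(n,k)$. If it is an edge, subdividing it by a new root vertex gives a P\'olya tree $\tau$ with $(|\tau|,s(\tau))=(n+1,k+1)$. For fixed $n$ the map $T\mapsto\tau$ is injective. Since $z\le h(z)$, Lemma~\ref{le:key} yields
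\[
f_{n,k}\le z^{-n-1}h(z)^{k+1},\qquad 0<z<\sqrt\rho.
\]
Choose $z$ as in Lemma~\ref{le:taylor}. The extra factor $h(z)/z$ is bounded on $I$, and $1/f_n\le n/a_n=O(n^{5/2}\rho^n)$ by~\eqref{eq:rooted}. Summing over at most $n$ values of $k$, we find a constant $C_0$ such that for all $n\ge1$ and $x>0$,
\begin{equation}\label{eq:tail}
\varepsilon=\varepsilon(n,x):=\Pr{|r(\mF_n)-n/\mu|>x}\le C_0\,n^{7/2}\exp(-\gamma x^2/n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{te:otter}]
We always have $|r(\mF_n)-n/\mu|\le n$, so~\eqref{eq:mean} gives
\begin{equation}\label{eq:ratio}
|a_n/f_n-n/\mu|\le x+n\varepsilon.
\end{equation}
For $x=n^{2/3}$ the right-hand side is $o(n)$ by~\eqref{eq:tail}. Hence $f_n\sim\mu a_n/n$. The theorem follows from~\eqref{eq:rooted}, as $\mu=2\pi c_A^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
For a free tree $T$ with $n$ vertices, put
\[
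p(T)=\Pr{F(\mA_n)=T}=r(T)/a_n,\qquad q(T)=\Pr{\mF_n=T}=1/f_n.
\]
Both $r(T)$ and $a_n/f_n$ lie in $[1,n]$. Hence $1/n\le p(T)/q(T)\le n$, and
\begin{equation}\label{eq:crude}
|p(T)-q(T)|\le n\min\{p(T),q(T)\}.
\end{equation}
Let $0<x\le n/(2\mu)$, and call $T$ \emph{typical} if $|r(T)-n/\mu|\le x$. A typical tree has $r(T)\ge n/(2\mu)$, so by~\eqref{eq:ratio} it satisfies
\[
|p(T)-q(T)|=\frac{|r(T)-a_n/f_n|}{r(T)}\,p(T)\le2\mu\Big(\frac{2x}{n}+\varepsilon\Big)p(T).
\]
The remaining trees have total $q$-mass $\varepsilon$. Using~\eqref{eq:crude} for them and summing over $\cE$, we obtain
\begin{equation}\label{eq:compare}
|p(\cE)-q(\cE)|\le n\varepsilon+2\mu\Big(\frac{2x}{n}+\varepsilon\Big)p(\cE).
\end{equation}

Now take $x=n^\alpha$ and $c=\gamma/2$. Since $1/2<\alpha<1$, Inequality~\eqref{eq:tail} provides $n_0$ such that for all $n\ge n_0$ we have $x\le n/(2\mu)$ and $n\varepsilon\le\exp(-cn^{2\alpha-1})\le x$. For these $n$, Inequality~\eqref{eq:compare} gives the asserted bound with any $C\ge6\mu$. For $n<n_0$, Inequality~\eqref{eq:crude} gives
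\[
|p(\cE)-q(\cE)|\le n\,p(\cE)\le n_0^2\,n^{\alpha-1}p(\cE).
\]
So $C=\max\{6\mu,n_0^2\}$ works for all $n\ge1$.
\end{proof}

\section{Extensions}

A narrower window gives a slightly better rate of convergence than Theorem~\ref{te:main}.

\begin{proposition}
As $n\to\infty$, we have $d_{\mathrm{TV}}(F(\mA_n),\mF_n)=O\big(\sqrt{(\log n)/n}\,\big)$.
\end{proposition}

\begin{proof}
Apply~\eqref{eq:compare} with $x=\sqrt{6\gamma^{-1}n\log n}$, for which~\eqref{eq:tail} gives $\varepsilon\le C_0n^{-5/2}$.
\end{proof}

Analogues of Theorem~\ref{te:main} for trees with restricted degrees and for subcritical graph classes are given in~\cite[Sec.~3]{Stufler}. We do not reprove these, since Lemma~\ref{le:key} uses that the multiplicities of different branches can be chosen freely.

\section*{Appendix}

For completeness we prove the classical facts~\eqref{eq:rooted}. The expansion of $A$ in powers of $h$ is also the starting point for rooted trees in~\cite{Stufler}, and Fusy and Pivoteau~\cite{FP} use its connection with renewal sequences for random generation. There is no circularity: Lemma~\ref{le:key} needs only $0<\rho<1$, and Lemma~\ref{le:taylor} needs in addition only $h(\rho)=1$.

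\medskip\noindent\emph{The radius.}
Comparison with plane trees gives $a_n\le4^n$. For $n\ge2$ we have $a_{n+1}\ge2a_n$, since adding a new root above the old one and attaching a leaf to the root are injections with disjoint images. So $1/4\le\rho\le1/2$.

\medskip\noindent\emph{The value at the radius.}
On $(0,\rho)$ we have $h=Ae^{1-A}\le1$, so $h(\rho)\le1$. By Lemma~\ref{le:key}, $h(z)\le1$ implies $A(z)\le1$. As $A$ diverges beyond $\rho$, it follows that $h>1$ on $(\rho,\sqrt\rho)$. Hence $h(\rho)=1$ by continuity, and $A(\rho)e^{1-A(\rho)}=1$ forces $A(\rho)=1$.

\medskip\noindent\emph{The coefficients.}
Lagrange inversion applied to $Ae^{-A}=h/e$ gives $A=\sum_{k\ge1}b_kh^k$, where
\[
b_k=k^{k-1}e^{-k}/k!\sim(2\pi)^{-1/2}k^{-3/2}
\]
by Stirling's formula. Thus $a_n\rho^n=\sum_{k=1}^nb_ku_{n,k}$ with $u_{n,k}=[z^n]h(\rho z)^k$.

The renewal theorem~\cite{EFP} states that if $g$ is the generating function of a probability law on the positive integers with finite mean, whose support has greatest common divisor $1$, then $\sum_k[z^n]g(z)^k\to1/g'(1)$. The series $g(z)=h(\rho z)$ describes such a law, with mean $\mu$ and with mass $e\rho>0$ at $1$. Hence $\sum_ku_{n,k}\to1/\mu$.

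Since $h$ has nonnegative coefficients, $u_{n,k}\le\rho^nz^{-n}h(z)^k$ for all $z\in I$. By Lemma~\ref{le:taylor}, the indices with $|k-n/\mu|>n^{2/3}$ therefore contribute $O(n\exp(-\gamma n^{1/3}))$ to both $\sum_ku_{n,k}$ and $\sum_kb_ku_{n,k}$. For the other indices, $b_k\sim(2\pi)^{-1/2}(\mu/n)^{3/2}$ uniformly. Consequently
\[
a_n\rho^n\sim\frac{1}{\sqrt{2\pi}}\Big(\frac{\mu}{n}\Big)^{3/2}\frac1\mu=\sqrt{\frac{\mu}{2\pi}}\;n^{-3/2}.
\]

\end{document}
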